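\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{innercited}{Theorem}
\newenvironment{cited}[1]{\renewcommand\theinnercited{#1}\innercited}{\endinnercited}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\oo}{\mathscr O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\grass}{Grass}
\DeclareMathOperator{\Sym}{Sym}
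\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Moduli spaces of semistable pairs and perverse quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct projective moduli spaces of semistable pairs $E_0\to E$ for any projective morphism of noetherian schemes, without requiring $E$ to be pure. The stability parameter runs through a totally ordered set. The Quot scheme, the spaces of $\mathrm{PT}_q$ pairs in every dimension, and the spaces of Wandel and Lin all occur, as GIT quotients of a single scheme. We then extend Grothendieck's embedding of the Quot scheme in a Grassmannian to $\mathrm{PT}_q$ pairs, and to quotients in each of the $2^n$ perverse coherent hearts on $\p^n$ defined by dimension. This rests on a two-sided form of Serre's vanishing theorem.
\end{abstract}

\maketitle
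\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sheaf is often easier to parametrize when it comes with a morphism from a fixed coherent sheaf,
\[\alpha:E_0\to E.\]
Surjective morphisms are parametrized by Grothendieck's Quot scheme \cite{Gr}. If $E$ is required to be pure instead, there is a notion of semistability for the pair $(E,\alpha)$, depending on a polynomial $\delta>0$. Building on Le Potier \cite{LP}, Lin \cite[Theorem 1]{Lin} proved that $\delta$-semistable pairs on a smooth projective variety in characteristic $0$ have a projective coarse moduli space, which is fine along the stable locus. The case $\deg\delta<\dim E$ is due to Wandel \cite{Wa}. For larger $\delta$, stability says that $E$ is pure and $\dim\coker\alpha<\dim E$.

Between quotients and these pairs lie the {\it $\mathrm{PT}_q$ pairs} of Bae, Kool and Park \cite{BKP}, for which $E$ has no nonzero subsheaf of dimension $\le q$ and $\dim\coker\alpha\le q$. This paper treats all of these moduli problems, and the walls separating them, in every dimension and over any noetherian base.

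We first fix the setting. Let $B$ be a noetherian scheme and $f:X\to B$ a projective morphism, with a relatively very ample line bundle $\oo_X(1)$. Let $E_0$ be a coherent sheaf on $X$, and $P$ a polynomial of degree $d\ge0$. No flatness or smoothness is assumed. A pair $(E,\alpha)$ on a fiber of $f$ has {\it type} $P$ if its Hilbert polynomial $P_E$ equals $P$.

A {\it parameter} is a function $\tau(t)=t^cg(t)$, where $c\in\mathbb R$ and $g\in\mathbb R[t]$ has positive leading coefficient. For two parameters we write
\[\sigma\prec\tau,\qquad\sigma\asymp\tau,\qquad\sigma\succ\tau\]
according as $\sigma/\tau$ is strictly increasing, constant, or strictly decreasing for $t\gg0$. On polynomials this is Rudakov's order \cite{Ru}: a polynomial of lower degree is larger, and those of equal degree are compared as in Gieseker stability.

\begin{defn}\label{def}
A pair $(E,\alpha)$ is {\rm $\tau$-semistable} if
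\begin{enumerate}[(i)]
\item $P_F\preceq\tau$ for every nonzero subsheaf $F$ of $E$;
\item $P_G\succeq\tau$ for every nonzero quotient $G$ of $\coker\alpha$.
\end{enumerate}
It is {\rm $\tau$-stable} if all these inequalities are strict.
\end{defn}

The parameter $t^{-1/2}$ gives quotients, and $t^{q+1/2}$ gives $\mathrm{PT}_q$ pairs. Lin's $\delta$-semistability is the case $\tau=t^{d-1/2}$ when $\deg\delta\ge d$, and the case $\tau=P+\delta$ when $\deg\delta<d$.

\begin{thm}[Existence of Moduli Spaces]\label{main}
For every parameter $\tau$, the $\tau$-semistable pairs of type $P$ have a coarse moduli space $S_X(P,\tau)$, projective over $B$, whose geometric points are the S-equivalence classes. An open subscheme represents the functor of $\tau$-stable pairs.

For fixed $P$, only finitely many notions of semistability occur. All the spaces $S_X(P,\tau)$ are GIT quotients of one affine $B$-scheme by one group, with respect to varying characters.
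\end{thm}

Grothendieck proved more than projectivity. He embedded the Quot scheme in a Grassmannian, using the surjections $H^0(E_0(m))\to H^0(E(m))$. This fails as soon as $\alpha$ has a cokernel. We will repair it by using $H^1(-\otimes M)$ for a suitable vector bundle $M$.

The natural setting for this is that of perverse coherent sheaves \cite{AB}. A {\it perversity} is a function $p:\mathbb N\to\mathbb N$ with
\[p(0)=0\quad\text{and}\quad p(j+1)-p(j)\in\{0,1\}.\]
It defines a t-structure $(D_p^{\le0},D_p^{\ge0})$ on $D^b(\p^n_k)$, in which $F\in D_p^{\le0}$ means
\begin{equation}\label{aisle}
i+p(\dim\cH^i(F))\le0\quad\text{whenever }\cH^i(F)\ne0.
\end{equation}
Take $f:\p^n_B\to B$, and let $E_0$ be a bounded above complex with coherent cohomology whose derived geometric fibers satisfy (\ref{aisle}). The functor $\quot^p(E_0,P)$ sends a $B$-scheme $T$ to the set of isomorphism classes of morphisms $\alpha:E_{0,T}\to E$ such that $E$ is perfect and, on every geometric fiber,
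\[E\in D_p^{\ge0},\qquad\operatorname{cone}(\alpha)\in D_p^{\le-1},\qquad P_E=P.\]
When $E_0$ lies in the heart, these are its quotients in the heart.

\begin{thm}[Grassmannian Embedding]\label{embedding}
For every perversity $p$, there is a vector bundle $M$ on $\p^n_\Z$ such that $\alpha\mapsto R^0f_*(\alpha\otimes M)$ identifies $\quot^p(E_0,P)$ with a closed subscheme of a Grassmannian of locally free quotients of $R^0f_*(E_0\otimes M)$. In particular, $\quot^p(E_0,P)$ is a projective $B$-scheme, and $\det Rf_*(E\otimes M)$ is relatively very ample on it.
\end{thm}

\begin{cor}\label{pairs-embedding}
Let $X\subset\p^n_B$ be closed, $E_0$ a coherent sheaf on $X$, and $q\ge0$. For a suitable vector bundle $M$, the maps
\[R^1f_*(E_0\otimes M)\to R^1f_*(E\otimes M)\]
are surjective, and they embed the moduli space of $\mathrm{PT}_q$ pairs of type $P$ as a closed subscheme of a Grassmannian. This includes Lin's space for $\deg\delta\ge d\ge1$.
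\end{cor}

The bundle $M$ comes from the following result. For $p=0$, one can take $M=\oo(m)$ by Serre's theorem.

\begin{thm}[Two-Sided Vanishing]\label{vanishing}
Fix a perversity $p$ and a bounded family of coherent sheaves on geometric fibers of $\p^n_\Z$. There is a nonzero vector bundle $M$ on $\p^n_\Z$ such that every member $F$, of dimension $j$ say, satisfies
\[H^i(F\otimes M)=0\ \text{ for }i>p(j),\qquad H^i(F\otimes M^\vee)=0\ \text{ for }i>j-p(j).\]
\end{thm}

\vskip6pt
The results closest to Theorem~\ref{main} concern $E_0=\oo_X$ on a smooth complex projective variety. Stoppa and Thomas \cite{ST} related the Hilbert scheme to stable pairs by a GIT wall-crossing for $d=1$. Bae, Kool and Park \cite[Theorem 1.3]{BKP} obtained the three spaces $q=-1,0,1$ as GIT quotients of one scheme for $d=2$. For pure sheaves, Yijie Lin \cite{YL} extended the GIT construction to projective Deligne--Mumford stacks, and Halpern-Leistner, Fernandez Herrero and Jones \cite{HHJ} obtained proper good moduli spaces over bases of characteristic $0$. Koll\'ar \cite{Ko} constructed the case $q=d-1$ over a base as a proper algebraic space.

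Quot functors in nonstandard hearts were shown to be algebraic spaces in \cite[\S11]{BLM}. Rota \cite{Ro} and Lin, Wang and Xia \cite{LWX} proved projectivity in special cases, by identifying them with spaces of pairs or framed sheaves. Definition~\ref{def} follows their point of view, and Rota suggested that determinant line bundles should give projectivity in general. Mizuno and Yoshida \cite{MY} recently proved projectivity of moduli spaces for Bridgeland stability conditions in the distinguished component over $\mathbb C$, by a numerical criterion. We do not use Bridgeland stability. Exact functors of a different, local kind on perverse coherent sheaves appear in \cite{Kop}.

Several of our methods are borrowed. The boundedness arguments follow Mumford's induction on hyperplane sections \cite[Lecture 14]{Mu}, and the one for pairs also uses Langer's theorem. The GIT construction is a framed version of that of \'Alvarez-C\'onsul and King \cite{AK}, who also combine it with Langton's theorem. As in those works, the large integers in our constructions are not made effective. Strictly semistable objects are treated for sheaves only, and not for complexes.

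Section~\ref{basic} collects preliminary results. Sections~\ref{bdd} and~\ref{construction} prove Theorem~\ref{main}, Section~\ref{sec-vanishing} proves Theorem~\ref{vanishing}, and Section~\ref{sec-perverse} proves Theorem~\ref{embedding}. Section~\ref{examples} contains examples and a sharp explicit bound for the largest critical value of $\delta$, which was left undetermined in \cite{Lin}.

\section{Basic properties of semistable pairs}\label{basic}

\subsection{Preliminaries on sheaves and complexes}

Throughout, $k$ is an algebraically closed field. It may vary within a family, and so may its characteristic. Since $B$ is noetherian, all geometric fibers of $X$ lie in $\p^n_k$ for a single $n$.

For a coherent sheaf $F$ on $\p^n_k$, let $F_{(j)}$ be its restriction to the member of codimension $j$ in a general flag of linear subspaces. The flag is always taken general for the finitely many sheaves under discussion, so that restriction preserves the exact sequences among them. Put $\chi_j(F)=\chi(F_{(j)})$. Then
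\[P_F(t)=\sum_j\chi_j(F)\binom{t+j-1}{j}.\]
If $\dim F=j$, its {\it multiplicity} is $r(F)=\chi_j(F)$, and for $j\ge1$ its {\it slope} is $\mu(F)=\chi_{j-1}(F)/\chi_j(F)$. If $F$ has no nonzero subsheaf of dimension $\le i$, then $F_{(1)}$ has none of dimension $\le i-1$. This is \cite[Corollary 1.1.14]{HL}, applied to the factors of the torsion filtration.

A family of objects of the categories $D^b(\p^n_k)$ is {\it bounded} if its members are derived geometric fibers of one perfect complex on $\p^n_T$, with $T$ of finite type over $\Z$. For sheaves this is the usual notion.

\begin{lem}\label{beilinson}
A family is bounded if and only if the numbers $h^i(F(t))$, $-n\le t\le0$, are bounded and vanish for $i$ outside a fixed finite interval.
\end{lem}
\begin{proof}
Necessity is semicontinuity. Conversely, by Beilinson's theorem \cite{Be}, $F$ is represented by a complex whose $i$-th term is $\bigoplus_{j=0}^nH^{i+j}(F(-j))\otimes\Omega^j(j)$. There are finitely many possibilities for the terms. For each, the differentials are parametrized by a scheme of finite type over $\Z$.
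\end{proof}

Write $\D=R\mathcal Hom(-,\omega_{\p^n}[n])$. We will freely use the following consequences of Lemma~\ref{beilinson} and generic flatness. The geometric fibers of a coherent sheaf or a perfect complex over a noetherian base are bounded. Boundedness is preserved by twists, cones, $\D$, derived restriction to hyperplanes, and passage to cohomology sheaves. For sheaves, it is therefore preserved by kernels, images, cokernels and extensions. The sheaves in a bounded family are $m$-regular for a common $m$.

\begin{cited}{G}[Grothendieck]\label{groth}
Fix a bounded family of sheaves.
\begin{enumerate}[(i)]
\item The quotients of its members with a given Hilbert polynomial are bounded.
\item For $j\ge1$, the pure $j$-dimensional quotients of its $j$-dimensional members, with slope bounded above, are bounded.
\end{enumerate}
\end{cited}
See \cite[\S2]{Gr}.

\begin{cited}{L}[Langer]\label{langer}
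Consider pure sheaves of dimension $j\ge1$ with $\chi_j$ and $\chi_{j-1}$ bounded and $\mu_{\max}$ bounded above. If $j\ge2$, assume also that they satisfy Serre's condition $S_2$ and that $\chi_{j-2}$ is bounded below. Then they form a bounded family.
\end{cited}
See \cite[Theorems 4.2 and 4.4]{La1}. The statement reduces to the case of reflexive sheaves on fibers of $\p^j_\Z$, by Lemma~\ref{beilinson} and a finite linear projection $\rho$ of the support. Indeed, the module structure of $F$ is given by maps $\rho_*F\to\rho_*F(1)$. These preserve any step of the slope filtration at which the slope drops by more than $1$, so $\mu_{\max}(\rho_*F)\le\mu_{\max}(F)+r(F)$.

\begin{cited}{SR}[Semistable Reduction]\label{langton}
Let $R$ be a discrete valuation ring. After an extension of $R$, a Gieseker semistable sheaf on the generic fiber of $\p^n_R$ extends to an $R$-flat sheaf with semistable special fiber.
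\end{cited}
This is Langton's theorem in the form \cite[Theorem 2.B.1]{HL}. In mixed characteristic, it follows from the projectivity of the GIT quotient constructed over $\Z$ in \cite{La2}.

\subsection{Semistable pairs}

The logarithmic derivative of a parameter is a rational function, so $\preceq$ is a total preorder. In inequalities, we write a nonzero sheaf in place of its Hilbert polynomial. A nonzero sheaf $G$ is Gieseker semistable exactly when $F\preceq G$ for all $0\ne F\subset G$. Refining the torsion filtration, every coherent sheaf has a unique {\it Harder--Narasimhan filtration}, with semistable factors
\[G_1\succ G_2\succ\dots\succ G_s.\]
It is compatible with field extensions \cite[\S1.3]{HL}.

Let $\cF_\tau$ be the class of sheaves whose factors are all $\preceq\tau$, and $\cT_\tau$ the class whose factors are all $\succeq\tau$. The first is closed under subsheaves and extensions, the second under quotients and extensions. Definition~\ref{def} says that
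\[E\in\cF_\tau\quad\text{and}\quad\coker\alpha\in\cT_\tau.\]

To compare with \cite{Lin}, let $r=r(E)$ and $\tau=P+\delta$, with $\delta>0$ and $\deg\delta<d$. Condition (i) says that $E$ is pure and $P_F/r(F)\le\tau/r$ for $0\ne F\subset E$. Condition (ii) then says that $\alpha\ne0$ and $(P_F+\delta)/r(F)\le\tau/r$ for $\im\alpha\subset F\subsetneq E$. Together they are $\delta$-semistability, and the strict versions are $\delta$-stability.

There are two {\it elementary degenerations} of a $\tau$-semistable pair:
\begin{equation}\label{moves}
\begin{aligned}
(E,\alpha)&\rightsquigarrow(E/F,\bar\alpha)\oplus(F,0)&&\text{if }0\ne F\subset E\text{ and }F\asymp\tau,\\
(E,\alpha)&\rightsquigarrow(F,\alpha)\oplus(E/F,0)&&\text{if }\im\alpha\subset F\subsetneq E\text{ and }E/F\asymp\tau.
\end{aligned}
\end{equation}
The results are again $\tau$-semistable, by additivity of Hilbert polynomials. {\it S-equivalence} is the equivalence relation they generate. As usual, it amounts to having the same Jordan--H\"older factors. A stable pair is S-equivalent only to itself.

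A {\it family of pairs} over a $B$-scheme $T$ is a morphism $\alpha:E_{0,T}\to E$ on $X_T$, with $E$ finitely presented and $T$-flat. Isomorphisms are required to commute with $\alpha$. A coarse moduli space is a scheme corepresenting the functor of isomorphism classes of families.

\begin{lem}\label{HN}
The Harder--Narasimhan factors of the members of a bounded family of sheaves are bounded. Both $\tau$-semistability and $\tau$-stability are open in families of pairs.
\end{lem}
\begin{proof}
A nonzero sheaf of dimension $0$ is semistable. If $\dim F=j\ge1$, the last factor of $F$ is a pure $j$-dimensional quotient of slope $\le\mu(F)$. These quotients and their kernels are bounded, by Theorem~\ref{groth}. The first assertion follows by induction on dimension and multiplicity.

For openness, we may assume that $T$ is noetherian and the type is $P$. The factors of the fibers of $E$ and of $\coker\alpha$ have finitely many Hilbert polynomials $\sigma$. The unstable locus is the union of the images of the projective $T$-schemes $\quot(E,P-\sigma)$ for those $\sigma\succ\tau$, and $\quot(\coker\alpha,\sigma)$ for those $\sigma\prec\tau$. For stability, use weak inequalities.
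\end{proof}

\section{Boundedness}\label{bdd}

We will bound the semistable pairs for all parameters at once. The first lemma is also needed for complexes in Section~\ref{sec-perverse}.

\begin{lem}\label{mumford}
Suppose that each member $F$ of a family of complexes is given a hyperplane $H$, and that the derived restrictions $F_H$ are bounded. Fix $i$, and assume that all members satisfy (a), or that all satisfy (b):
\begin{enumerate}[(a)]
\item $H^i(F(t))=H^i(F_H(t))=0$ for $t\ll0$;
\item $H^i(F(t))=H^{i-1}(F_H(t))=0$ for $t\gg0$.
\end{enumerate}
Then $h^i(F(t))$ is bounded for each $t$.
\end{lem}
\begin{proof}
The triangles $F(u-1)\to F(u)\to F_H(u)$ give, in the two cases,
\[h^i(F(t))\le\sum_{u\le t}h^i(F_H(u)),\qquad h^i(F(t))\le\sum_{u>t}h^{i-1}(F_H(u)).\]
For $A$ in a bounded family, there is a common $u_0$ such that, for $u\ge u_0$,
\begin{equation}\label{asymptotic}
H^i(A(u))=H^0(\cH^i(A)(u)),\qquad H^i(A(-u))^*=H^0(\cH^{-i}(\D A)(u)).
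\end{equation}
So the assumed vanishing for $F_H$ starts at a uniform place, and the sums are bounded.
\end{proof}

\begin{lem}\label{two}
Fix $j\ge0$.
\begin{enumerate}[(i)]
\item Let $I$ run through quotients of members of a bounded family of sheaves, with $\chi_i(I)$ bounded for $i>j$. Then $\chi_j(I)$ is bounded below. If it is also bounded above, the $I_{(j)}$ are bounded.
\item Let $F$ run through sheaves with no nonzero subsheaf of dimension $\le j+1$, such that the $F_{(j+1)}$ are bounded. Then $\chi_j(F)$ is bounded above. If it is also bounded below, the $F_{(j)}$ are bounded.
\end{enumerate}
\end{lem}
\begin{proof}
By restriction, we may assume $j=0$. The case $n=0$ is trivial.

(i) Let $K$ be the kernel of the surjection onto $I$. By Theorem~\ref{groth}, the $I_{(1)}$ are bounded, hence so are the $K_{(1)}$. Lemma~\ref{mumford}(b) bounds $h^i(K)$ for $i\ge2$, and therefore $h^i(I)$ for $i\ge1$. So $\chi(I)$ is bounded below. The second assertion is Theorem~\ref{groth}.

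(ii) Neither $F$ nor $F_{(1)}$ has a nonzero subsheaf of dimension $0$. So Lemma~\ref{mumford}(a) bounds $h^0(F(t))$, while part (b) bounds $h^i(F(t))$ for $i\ge2$. Thus $\chi(F)$ is bounded above. If it is bounded below, there are finitely many $P_F$, so $h^1(F(t))$ is bounded too. Now apply Lemma~\ref{beilinson}.
\end{proof}

\begin{prop}\label{bounded-pairs}
The sheaves $E$ occurring in pairs of type $P$ that are $\tau$-semistable for some $\tau$ form a bounded family.
\end{prop}
\begin{proof}
Put $I=\im\alpha$ and $C=\coker\alpha$. The case $C=0$ is Theorem~\ref{groth}, so we may fix $q=\dim C\ge0$. Every nonzero subsheaf of $E$ is $\preceq\tau\preceq C$, and so has dimension $\ge q$. Let $F\subset E$ be the largest subsheaf of dimension $\le q$.

{\it Step 1.} Let $F'$ be either $0$ or $F$. Put $\bar E=E/F'$, and let $\bar I$ be the image of $E_0$ in $\bar E$. Then $\chi_i(\bar I)=\chi_i(E)$ for $i>q$, and
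\[\chi_q(E)=\chi_q(\bar I)+\chi_q(\bar E/\bar I)+\chi_q(F').\]
The first term is bounded below by Lemma~\ref{two}(i), and the others are nonnegative. So all three are bounded. Hence the $\bar I_{(q)}$ are bounded, and so are the $\bar E_{(q)}$, which contain them with bounded colength. Taking $F'=0$ settles the case $q=0$.

Assume from now on that $q\ge1$. If $F=0$, we finish by applying Lemma~\ref{two}(ii) to $E$ for $j=q-1,\dots,0$. So assume $F\ne0$.

{\it Step 2.} By Step 1 and Lemma~\ref{two}(ii), $\chi_{q-1}(E/F)$ is bounded above. Thus $\mu(F)\ge\mu_0$ for a constant $\mu_0$ independent of $\tau$. Let $C'\subset C$ be the largest subsheaf of dimension $<q$, and $\bar C=C/C'$. Every nonzero quotient of $\bar C$ is $\succeq\tau\succeq F$. Therefore
\[\mu_{\min}(\bar C)\ge\mu_0.\]
By Step 1, $\chi_q(I)$ and $\chi_q(\bar C)$ are bounded. In the sum
\[\chi_{q-1}(E)=\chi_{q-1}(I)+\chi_{q-1}(C')+\chi_{q-1}(\bar C),\]
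the first term is bounded below by Lemma~\ref{two}(i), the second by $0$, and the third by $\mu_0\chi_q(\bar C)$. So all three are bounded. It follows that $\mu_{\max}(\bar C)$ is bounded above. It also follows, as in Step 1, that the $E'_{(q-1)}$ are bounded, where $E'\subset E$ is the preimage of $C'$.

{\it Step 3.} We claim that the $\bar C_{(q-1)}$ are bounded. For $q=1$ this is Theorem~\ref{langer}. For $q\ge2$, Lemma~\ref{two}(ii) bounds $\chi_{q-2}(E')$ above, so $\chi_{q-2}(\bar C)$ is bounded below. The reflexive hull of the pure sheaf $\bar C$ satisfies $S_2$, and contains $\bar C$ with a quotient of dimension $\le q-2$ \cite[\S1.1]{HL}. By Theorem~\ref{langer}, the hulls are bounded. A general linear subspace of codimension $q-1$ misses the support of this quotient, which proves the claim.

Since $E/E'=\bar C$, the $E_{(q-1)}$ are bounded. Applying Lemma~\ref{two}(ii) for $j=q-2,\dots,0$ completes the proof.
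\end{proof}

\section{Construction of the moduli space}\label{construction}

Call a pair of type $P$ {\it admissible} if it is semistable for some parameter. We may assume that such pairs exist. By Proposition~\ref{bounded-pairs}, the associated sheaves $E$, $I=\im\alpha$ and $C=\coker\alpha$ are bounded. By Lemma~\ref{HN}, so is the family $\mathscr G$ of all Harder--Narasimhan factors of the sheaves $E$ and $C$. Let $\Pi$ be the finite set of Hilbert polynomials of members of $\mathscr G$. Semistability and stability depend only on the position of $\tau$ relative to $\Pi$. This already gives the finiteness assertion of Theorem~\ref{main}.

The next two lemmas are the estimates of Le Potier \cite[\S4.4]{HL} and of \'Alvarez-C\'onsul and King \cite{AK}. We include proofs because we need them uniformly in the characteristic.

\begin{lem}\label{sections}
For $m\gg0$, all $G\in\mathscr G$ and all $0\ne F\subset G$,
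\[\frac{h^0(F(m))}{r(F)}\le\frac{P_G(m)}{r(G)},\]
with equality only if $F\asymp G$.
\end{lem}
\begin{proof}
We may assume $j=\dim G\ge1$. Choose a finite linear projection $\rho$ of the support to $\p^j$. The torsion free sheaves $\rho_*G$ are bounded by Lemma~\ref{beilinson}. A fixed twist of their duals is therefore globally generated, which gives embeddings $\rho_*G\subset\oo(b)^{r(G)}$ with a common $b\ge0$.

Let $s=r(F)$. Intersecting $\rho_*F$ with the subsheaves $\oo(b)^i$ gives a filtration with $s$ nonzero factors. Their reflexive hulls are line bundles $\oo(b_i)$, where $b_i\le b$ and $\mu(F)=1+\sum b_i/s$. If some $b_i\le-b'$, then for $m\ge b'$,
\[h^0(F(m))\le(s-1)\binom{m+b+j}{j}+\binom{m-b'+j}{j}.\]
Fix $b'$ large. Comparing the coefficients of $m^{j-1}$ shows that the right side is less than $sP_G(m)/r(G)$ for $m\gg0$.

For the remaining $F$, the slope is bounded below. Their saturations $\tilde F\subset G$ are then bounded, by Theorem~\ref{groth}. For $m\gg0$ they are $m$-regular, and the semistability of $G$ gives
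\[h^0(F(m))\le P_{\tilde F}(m)\le sP_G(m)/r(G).\]
Equality on the right forces $\tilde F\asymp G$. Equality on the left forces $F=\tilde F$, as $\tilde F(m)$ is globally generated.
\end{proof}

Fix $m$ so large that Lemma~\ref{sections} and the following conditions hold, where $U=f_*E_0(m)$.
\begin{enumerate}[(i)]
\item The sheaves $E,I,C$ of admissible pairs, the $G\in\mathscr G$, and their subsheaves $F\asymp G$ are $m$-regular. The last ones are bounded, since they have finitely many Hilbert polynomials.
\item The map $f^*U\to E_0(m)$ is surjective, and so is $U_k\to H^0(I(m))$ for every admissible pair.
\item On $[m,\infty)$, the members of $\Pi$ are positive, and their ratios are strictly monotone or constant.
\end{enumerate}
To obtain (ii), write $E_0$ locally over $B$ as a quotient of a sum of line bundles on $\p^n$. The kernels of the induced surjections onto $I$ are bounded, hence $m$-regular for $m\gg0$.

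Write $X\subset\p(\mathcal E)$ with $\mathcal E$ coherent on $B$. For $l>m$, put $L=\Sym^{l-m}\mathcal E$. A {\it Kronecker module} $N=(V',W')$ over $k$ is a linear map $V'\otimes L_k\to W'$. A sheaf $F$ has the module
\[\Gamma(F)=\big(H^0(F(m)),H^0(F(l))\big).\]
The functor $\Gamma$ preserves short exact sequences whose first term is $m$-regular. For $\sigma\in\Pi$, put $\kappa(\sigma)=\sigma(l)/\sigma(m)$.

\begin{lem}\label{kronecker}
For $l\gg m$ and $G\in\mathscr G$, every nonzero submodule $(V',W')\subset\Gamma(G)$ satisfies
\[\dim W'\ge\kappa(P_G)\dim V'.\]
Equality holds exactly for the submodules $\Gamma(F)$ with $F\subset G$ and $F\asymp G$.
\end{lem}
\begin{proof}
We may assume $V'\ne0$. Let $F$ be the image of $V'\otimes\oo(-m)\to G$. As $m$ is fixed, these images and the corresponding kernels are bounded. So for $l\gg m$, the space $W'$ contains $H^0(F(l))$, which has dimension $P_F(l)$.

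If $\dim V'/r(F)<P_G(m)/r(G)$, comparing leading coefficients in $l$ gives the strict inequality. Only finitely many polynomials are involved, so $l$ can be chosen uniformly. Otherwise Lemma~\ref{sections} gives $V'=H^0(F(m))$ and $F\asymp G$. In that case $P_F(l)=\kappa(P_G)\dim V'$, and the assertion follows.
\end{proof}

Let $V$ and $W$ be free $\oo_B$-modules of ranks $P(m)$ and $P(l)$. Fix $l$ such that Lemma~\ref{kronecker} holds and Grothendieck's map
\begin{equation}\label{groth-embedding}
\quot_{X/B}(V\otimes\oo_X(-m),P)\to\grass(V\otimes L,P(l))
\end{equation}
is a closed embedding. Neither $m$ nor $l$ depends on $\tau$.

By (iii), the function $\kappa$ reverses the order on $\Pi$. Given $\tau$, we can thus choose a positive rational number $\kappa_\tau$ such that, for $\sigma\in\Pi$,
\begin{equation}\label{kappa}
\kappa(\sigma)>\kappa_\tau\iff\sigma\prec\tau,\qquad\kappa(\sigma)<\kappa_\tau\iff\sigma\succ\tau.
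\end{equation}
Define
\[\theta(V',W')=\dim W'-\kappa_\tau\dim V'.\]

Let $\Rep$ be the affine $B$-scheme of finite type parametrizing pairs of linear maps $U\to V$ and $V\otimes L\to W$. The group $\bG=\mathrm{GL}(V)\times\mathrm{GL}(W)$ acts on it. We linearize the action by an integral positive multiple of the character $\det W-\kappa_\tau\det V$. A geometric point of $\Rep$ is a representation, of dimension $(1,P(m),P(l))$, of a quiver with three vertices. So \cite[Propositions 3.1 and 3.2]{Ki} take the following form.

\begin{cited}{K}[King]\label{king}
A geometric point $z\in\Rep$, with Kronecker module $N$, is semistable if and only if
\begin{enumerate}[(i)]
\item $\theta(N')\ge0$ for every submodule $N'\subset N$;
\item $\theta(N'')\le0$ for every quotient $N\to N''$ killing the image of $U$.
\end{enumerate}
In the semistable locus, its orbit closure contains a unique closed orbit, that of the sum $\gr z$ of its Jordan--H\"older factors.
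\end{cited}
One reaches $\gr z$ by repeatedly splitting off a nonzero $N'$ or $N''$ with $\theta=0$ as a direct summand.

\begin{prop}\label{compare}
Let $(E,\alpha)$ be admissible, and let $z\in\Rep$ be given by $\Gamma(E)$ and $U_k\to H^0(E(m))$ in some bases. Then $z$ is semistable if and only if $(E,\alpha)$ is $\tau$-semistable. In this case, splitting off a module with $\theta=0$ corresponds under $\Gamma$ to an elementary degeneration (\ref{moves}), and conversely.
\end{prop}
\begin{proof}
The image of $U$ generates $\Gamma(I)$. So the modules $N''$ in Theorem~\ref{king} are the quotients of $\Gamma(C)$. If the pair is not $\tau$-semistable, then by (\ref{kappa}) the first Harder--Narasimhan factor of $E$ or the last factor of $C$ destabilizes $z$.

Suppose the pair is $\tau$-semistable, and let $G_i\preceq\tau$ be the factors of $E$. A submodule $N'\subset\Gamma(E)$ has an induced filtration with factors $(V_i,W_i)\subset\Gamma(G_i)$. By Lemma~\ref{kronecker},
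\[\theta(V_i,W_i)\ge(\kappa(P_{G_i})-\kappa_\tau)\dim V_i\ge0.\]
Thus $\theta(N')\ge0$. If $\theta(N')=0$, then $V_i=W_i=0$ whenever $G_i\prec\tau$. So a nonzero $N'$ with $\theta(N')=0$ lies in $\Gamma(G_1)$, where $G_1\asymp\tau$, and it equals $\Gamma(F)$ for some $F\asymp\tau$. Conversely, a subsheaf $F\asymp\tau$ of $E$ lies in $G_1$. It is therefore $m$-regular, and $\theta(\Gamma(F))=0$.

Now let $G_i\succeq\tau$ be the factors of $C$, and $G_s$ the last one. A quotient $N''$ of $\Gamma(C)$ is filtered by quotients $(V_i,W_i)$ of the $\Gamma(G_i)$. Lemma~\ref{kronecker}, applied to their kernels, gives
\[\theta(V_i,W_i)\le(\kappa(P_{G_i})-\kappa_\tau)\dim V_i\le0.\]
Thus $\theta(N'')\le0$. A nonzero $N''$ has $\theta(N'')=0$ exactly when $G_s\asymp\tau$ and $N''=\Gamma(G_s)/\Gamma(F)=\Gamma(G_s/F)$, where $F\subsetneq G_s$ is zero or $\asymp\tau$. These $G_s/F$ are precisely the quotients of $C$ that are $\asymp\tau$.

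In both cases $\Gamma$ preserves the exact sequence that is being split, which proves the last assertion.
\end{proof}

The following lemma is what lets us pass to the closure of the locus of pairs in $\Rep$.

\begin{lem}\label{reduction}
Let $R$ be a discrete valuation ring over $B$. After an extension of $R$, a $\tau$-semistable pair on the generic fiber of $X_R$ extends to a family of $\tau$-semistable pairs.
\end{lem}
\begin{proof}
Let $\varpi$ be a uniformizer, and denote the generic and special fibers by the subscripts $\eta$ and $s$. A {\it model} of a sheaf on $X_\eta$ is an $R$-flat coherent extension. A flat extension on $\p^n_R$ is automatically a sheaf on $X_R$.

The formation of $\Ext^1$ commutes with inverting $\varpi$. So, given an exact sequence on $X_\eta$ and models of its outer terms, the sequence extends over $R$ once the model of the quotient is rescaled by a power of $\varpi$. Apply this to the Harder--Narasimhan filtration and use Theorem~\ref{langton}. After an extension of $R$, a sheaf in $\cF_\tau$ then has a model with special fiber in $\cF_\tau$, and likewise for $\cT_\tau$.

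Let $(E_\eta,\alpha_\eta)$ be the given pair, and $I$ the image of $E_{0,R}$ in $E_\eta$. Extending a model of $\coker\alpha_\eta$ by $I$, we get a model $E^1\supset I$ of $E_\eta$ with $(E^1/I)_s\in\cT_\tau$. Choose also a model $E^2$ with $E^2_s\in\cF_\tau$, rescaled so that it contains $E^1$. By noetherianity, there is a maximal sheaf $E$ such that
\[E^1\subset E\subset E^2\quad\text{and}\quad(E/I)_s\in\cT_\tau.\]

Let $F$ be the kernel of $\varpi$ on $E^2/E$. If $F\notin\cF_\tau$, its first Harder--Narasimhan factor $G$ lies in $\cT_\tau$. The preimage $E^+\subset E^2$ of $G$ fits in an exact sequence
\[(E/I)_s\to(E^+/I)_s\to G\to0,\]
which contradicts maximality. So $F\in\cF_\tau$, and the exact sequence $0\to F\to E_s\to E^2_s$ shows that $E_s\in\cF_\tau$. Thus $E_{0,R}\to E$ is the required family.
\end{proof}

We use the following facts of invariant theory over a noetherian base \cite{Se,FK,Al}. Let $Z\subset\Rep$ be a closed invariant subscheme. Its semistable locus $Z^{ss}$ is $Z\cap\Rep^{ss}$ and can be computed on geometric fibers. The algebra of semi-invariants is finitely generated, and its $\operatorname{Proj}$ is an adequate moduli space for $[Z^{ss}/\bG]$. In particular, it is a categorical quotient, and the quotient map is surjective and sends closed invariant sets to closed sets. Two geometric points have the same image exactly when their orbit closures meet in $Z^{ss}$.

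\begin{proof}[Proof of Theorem~\ref{main}]
Consider families of admissible pairs together with trivializations $f_*E(m)\cong V$ and $f_*E(l)\cong W$. They are represented by a locally closed invariant subscheme $Z^\circ\subset\Rep$, obtained in three steps.

First, require $V\otimes L\to W$ to be surjective and to lie in the image of (\ref{groth-embedding}). This produces a flat quotient $V\otimes\oo(-m)\to E$. Second, require $f^*U(-m)\to E$ to factor through $E_0$. This is a closed condition because $E$ is flat, and it determines $\alpha$. Third, require on each fiber that $(E,\alpha)$ is admissible and $V\to H^0(E(m))$ is bijective. This is open by Lemma~\ref{HN}.

Let $Z_\tau\subset Z^\circ$ be the open locus of $\tau$-semistable pairs, so that $[Z_\tau/\bG]$ is the stack of such pairs. Let $Z$ be the scheme theoretic closure of $Z^\circ$ in $\Rep$. It is invariant and independent of $\tau$. We claim that
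\[Z^{ss}=Z_\tau.\]

By Proposition~\ref{compare}, $Z_\tau=Z^\circ\cap Z^{ss}$, which is open and dense in $Z^{ss}$. So any point $z\in Z^{ss}$ is the special point of a map $\spec R\to Z^{ss}$ with generic point in $Z_\tau$, where $R$ is a discrete valuation ring. After extending $R$, Lemma~\ref{reduction} gives a second map $\spec R\to Z_\tau$, generically in the same orbit. Let $z'$ be its special point. The GIT quotient is separated over $B$, so the geometric points $z$ and $z'$ have the same image in it. Hence the orbit closure of $z$ contains $\gr z'$, which lies in $Z_\tau$ by Proposition~\ref{compare}. Since $Z_\tau$ is open and invariant in $Z$, we get $z\in Z_\tau$, as claimed.

Define $S_X(P,\tau)$ to be the GIT quotient of $Z$. It is a categorical quotient of $Z_\tau$, so it corepresents the moduli functor. Its geometric points are the S-equivalence classes, by Theorem~\ref{king} and Proposition~\ref{compare}. It is projective over the relative spectrum of $\oo_Z^{\bG}$. The one-parameter subgroup with weight $1$ on $V$ and weight $2$ on $W$ scales all linear coordinates on $\Rep$ by the same nonzero weight. So $\oo_Z^{\bG}$ is a quotient of $\oo_B$, and $S_X(P,\tau)$ is projective over $B$.

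Finally, the stable locus $Z^s_\tau\subset Z_\tau$ is open and is a union of S-equivalence classes. It is therefore the preimage of an open subscheme $S^s$. For a stable pair, the automorphism group scheme is open in the affine space $\mathrm{id}+\Hom(C,E)$. This is a reduced point, since the image of a nonzero map $C\to E$ would be both $\succ\tau$ and $\prec\tau$. So $[Z^s_\tau/\bG]$ is an algebraic space. An adequately affine morphism of algebraic spaces is affine \cite[Theorem 4.3.1]{Al}. Hence the adequate moduli space map $[Z^s_\tau/\bG]\to S^s$ is an isomorphism.
\end{proof}

The proof also identifies a polarization. With $\kappa_\tau$ as in (\ref{kappa}), a positive multiple of
\[\det f_*E(l)-\kappa_\tau\det f_*E(m)\]
descends to a relatively ample line bundle on $S_X(P,\tau)$.

\section{A two-sided vanishing theorem}\label{sec-vanishing}

We prove Theorem~\ref{vanishing} by induction on the dimension of the sheaves. The induction needs a linear system in which {\it every} member cuts down {\it every} sheaf of the family.

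\begin{lem}\label{system}
Let $n,b\ge1$. There exist a ring of integers $\mathfrak o$ in a number field and forms $w_0,\dots,w_n$ of a common degree $\nu\ge1$ on $\p^n_{\mathfrak o}$ such that, for every homomorphism $\mathfrak o\to k$:
\begin{enumerate}[(i)]
\item the $w_i$ have no common zero in $\p^n_k$;
\item for $0\ne c\in k^{n+1}$, the form $w_c=\sum c_iw_i$ does not vanish identically on any integral subvariety of positive dimension and degree $\le b$.
\end{enumerate}
\end{lem}
\begin{proof}
By taking linear sections, it suffices to prove (ii) for curves. Integral curves of degree $\le b$ have finitely many Hilbert polynomials. Let $\mathrm{Hilb}$ be the corresponding projective Hilbert scheme over $\Z$, and let $h$ bound the dimensions of its fibers. Put $\nu=h+n$, and let $\mathbb A$ be the affine space over $\Z$ of tuples $(w_0,\dots,w_n)$.

The triples $(C,c,w)$ with $\dim(C\cap\{w_c=0\})\ge1$ form a closed subset of $\mathrm{Hilb}\times\p^n\times\mathbb A$. For fixed $(C,c)$, the $w$ that occur form a finite union of linear subspaces. Each has codimension at least $\nu+1>h+n$, because $\nu+1$ distinct points impose independent conditions on forms of degree $\nu$. So the image of this subset in $\mathbb A$ is closed and contains no fiber of $\mathbb A\to\spec\Z$. The same is true of the zero locus of the resultant.

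The tuples satisfying (i) and (ii) thus include an open subscheme of $\mathbb A$ that surjects onto $\spec\Z$. By Rumely's local-global principle \cite{Rum,MB}, every such open subscheme has a point with algebraic integer coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
We use induction on the largest dimension of a member, for all perversities at once. There is no condition on sheaves of dimension $0$, so we discard them. If nothing remains, take $M=\oo$.

The function $\bar p(j)=j-p(j)$ is also a perversity, and the statement is unchanged when $(p,M)$ is replaced by $(\bar p,M^\vee)$. We may therefore assume $p(1)=0$. Then $p'(j)=p(j+1)$ is a perversity.

Let $b$ bound the multiplicities in the family, and take the forms of Lemma~\ref{system}. Fix a member $F$ of dimension $j\ge1$ over $k$, and a homomorphism $\mathfrak o\to k$. Let $D_c=\{w_c=0\}$. The complex $F_c=F\otimes^{\mathbf L}\oo_{D_c}$ has cohomology sheaves in degrees $-1$ and $0$, both of dimension $\le j-1$. These sheaves and their twists by $\oo(\nu)$ form a bounded family as all the data vary. By induction, there is a bundle $M'$ that works for this family and the perversity $p'$. Since perversities are nondecreasing, for {\it all} $c\ne0$ we have
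\begin{align}
H^i(F_c\otimes M')&=0\quad\text{for }i>p(j),\label{v1}\\
H^i(F_c(\nu)\otimes M'^\vee)&=0\quad\text{for }i\ge\bar p(j).\label{v2}
\end{align}
Let $\cQ$ be the vector bundle of rank $n$ on $\p^n_{\mathfrak o}$ defined by
\[0\to\oo(-\nu)\xrightarrow{\ (w_0,\dots,w_n)\ }\oo^{n+1}\to\cQ\to0.\]
We claim that, over $k$, the bundle $M'\otimes\Sym^a\cQ$ has both vanishing properties for $a\gg0$, uniformly in $F$ and in $\mathfrak o\to k$.

{\it The first vanishing.} The projective bundle $\p(\cQ)\subset\p^n\times\check\p^n$ is the universal divisor $\{\sum c_iw_i=0\}$. Both projections $\pi_1,\pi_2$ are flat. Put
\[\Phi=R\pi_{2*}\pi_1^*(F\otimes M').\]
Its derived fiber at $c$ is $R\Gamma(F_c\otimes M')$. By (\ref{v1}) and Nakayama's lemma, $\cH^i(\Phi)=0$ for $i>p(j)$. The construction works in families, so the complexes $\Phi$ are bounded. The projection formula and (\ref{asymptotic}) give, for $a\gg0$ and $i>p(j)$,
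\[H^i(F\otimes M'\otimes\Sym^a\cQ)=H^i(\check\p^n,\Phi(a))=0.\]

{\it The second vanishing.} Put $G=F\otimes M'^\vee$. By (\ref{v2}), the map
\begin{equation}\label{pencil}
w_c:H^i(G)\to H^i(G(\nu))
\end{equation}
is surjective for $i\ge\bar p(j)$ and bijective for $i>\bar p(j)$, for all $c\ne0$. In the second case, its determinant is a form of degree $h^i(G)$ with no zero on $\check\p^n$. Hence $H^i(G)=0$ for $i>\bar p(j)$.

Let $A_a$ be the space of forms of degree $a$ in $c_0,\dots,c_n$. For $a\ge1$, there is an exact sequence
\[0\to G\otimes(\Sym^a\cQ)^\vee\to A_a^*\otimes G\to A_{a-1}^*\otimes G(\nu)\to0.\]
On $H^i$, the transpose of the last map is
\[A_{a-1}\otimes H^i(G(\nu))^*\to A_a\otimes H^i(G)^*.\]
This is multiplication by the transpose of (\ref{pencil}), viewed as a matrix of linear forms in $c$. For $i\ge\bar p(j)$, the matrix is injective at every $c\ne0$, so it is injective on vectors of polynomials. The last map is therefore surjective on $H^i$ for $i\ge\bar p(j)$. The long exact sequence now gives
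\[H^i(G\otimes(\Sym^a\cQ)^\vee)=0\quad\text{for }i>\bar p(j),\]
which proves the claim.

It remains to descend to $\Z$. Let $\psi:\p^n_{\mathfrak o}\to\p^n_\Z$ be the finite flat projection, and put
\[M=M'\otimes\psi_*\Sym^a\cQ.\]
The algebra $\mathfrak o\otimes k$ has a filtration by ideals with one-dimensional quotients. So $M_k$ is an iterated extension of the bundles just considered, for various homomorphisms $\mathfrak o\to k$. Both vanishing properties pass to extensions.
\end{proof}

Thus $M$ is a tensor product with one factor for each dimension $j\ge1$. The factor is of the form $\psi_*\Sym^a\cQ$ if $p(j)=p(j-1)$, and is the dual of such a bundle otherwise.

\section{Perverse quotients}\label{sec-perverse}

\subsection{Perverse t-structures and boundedness}

We recall \cite[Theorem 3.10]{AB} in the case of schemes.

\begin{cited}{DB}[Deligne, Bezrukavnikov]\label{DB}
Let $Y$ be a separated noetherian scheme with a dualizing complex. Let $\pi:Y\to\Z$ satisfy
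\[0\le\pi(y')-\pi(y)\le\operatorname{codim}\big(\overline{\{y'\}},\overline{\{y\}}\big)\]
whenever $y$ specializes to $y'$. Then the following conditions define a t-structure on $D^b(Y)$:
\begin{align*}
F\in D_\pi^{\le0}&\iff\cH^i(F)_y=0\ \text{ for all $y$ and }i>\pi(y),\\
F\in D_\pi^{\ge0}&\iff H^i_{\mathfrak m_y}(F_y)=0\ \text{ for all $y$ and }i<\pi(y).
\end{align*}
\end{cited}

We denote the truncation functors by $\tr_\pi^{\le i}$ and $\tr_\pi^{\ge i}$. The t-structure of a perversity $p$ on $\p^n_k$ is given by $\pi(y)=-p(\dim\overline{\{y\}})$. Local duality shows that
\begin{equation}\label{dual}
F\in D_p^{\ge0}\iff\D F\in D_{\bar p}^{\le0}.
\end{equation}
Complexes in degrees $<-n$ lie in $D_p^{\le-1}$. So objects of $D_p^{\ge0}$ have no cohomology sheaves in these degrees.

\begin{prop}\label{bounded-perverse}
Consider distinguished triangles $K\to A\to E$ in which $A$ runs through a bounded family and $E\in D_p^{\ge0}$. The objects $E$ and $K$ are bounded in each of the following cases:
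\begin{enumerate}[(i)]
\item $K\in D_p^{\le0}$ and $P_E$ is fixed;
\item $K\in D_p^{\le-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
The cohomology sheaves of $E$ lie in a fixed range of degrees. By Lemma~\ref{beilinson}, it is enough to bound each $h^i(E(t))$. We use induction on $n$. If $n=0$, then $h^i(E)=0$ for $i<0$ and $h^i(E)\le h^i(A)$ for $i\ge0$.

Let $n\ge1$, and put $e=p(1)$ and $p'(j)=p(j+1)-e$. For a given $F$ and a general hyperplane $H$, we have $\cH^i(F_H)=\cH^i(F)|_H$. So $F\in D_p^{\le0}$ implies $F_H[-e]\in D_{p'}^{\le0}$, by (\ref{aisle}). Moreover,
\[\D_H(F_H[-e])=(\D F)_H(1)[-\bar p(1)].\]
By (\ref{dual}), $F\in D_p^{\ge0}$ therefore implies $F_H[-e]\in D_{p'}^{\ge0}$. The induction hypothesis now applies to the restricted triangles, shifted by $[-e]$. So the $E_H$ and $K_H$ are bounded.

By (\ref{asymptotic}) and (\ref{dual}), both $H^i(E(t))$ and $H^i(E_H(t))$ vanish for $i<-e$ and $t\ll0$. Lemma~\ref{mumford}(a) bounds $h^i(E(t))$ for $i<-e$.

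Similarly, both $H^i(K(t))$ and $H^{i-1}(K_H(t))$ vanish for $i\ge2-e$ and $t\gg0$. Lemma~\ref{mumford}(b) bounds $h^i(K(t))$ for $i\ge2-e$, and hence $h^i(E(t))$ for $i>-e$.

Only $h^{-e}(E(t))$ remains. In case (i), it is determined by the others and by $P_E(t)$. In case (ii), the bound on $h^i(K(t))$ also holds for $i=1-e$, and this bounds $h^{-e}(E(t))$.
\end{proof}

\subsection{Representability and limits}

Write $Q=\quot^p(E_0,P)$. For a point $\alpha$ of $Q$, we always denote the associated triangle by $K\to E_0\to E$. On fibers, $K\in D_p^{\le0}$ and $E$ lies in the heart.

Over an affine open subset of $B$, represent $E_0$ by a bounded above complex of vector bundles, and discard the terms in degrees $<-2n-2$. This changes neither $Q$ nor $R^if_*(E_0\otimes M)$ for $i\ge0$. Indeed, the objects $E$ have cohomology in degrees $\ge-n$, and (\ref{aisle}) is vacuous in degrees $\le-n$. Using a finite affine cover of $B$, we may thus treat $E_0$ as a perfect complex. In particular, its fibers form a bounded family.

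\begin{lem}\label{space}
The functor $Q$ is an algebraic space of finite presentation over $B$. For two points $\alpha_1,\alpha_2\in Q(T)$, the map $\Hom(E_1,E_2)\to\Hom(E_{0,T},E_2)$ is injective.
\end{lem}
\begin{proof}
For $F=E_{0,T}$, $K_1$ or $E_1$, the perfect complex $Rf_*R\mathcal Hom(F,E_2)$ has no negative cohomology on fibers. It is therefore locally a complex of vector bundles in degrees $\ge0$. So $\Ext^{<0}(F,E_2)=0$, and $\Hom(F,E_2)$ is represented by an affine $T$-scheme of finite presentation. The case $F=K_1$ gives the second assertion. In particular, points of $Q$ have no automorphisms.

Next, the conditions defining $Q$ are open. For a perfect complex $F$ on $\p^n_T$, let $\Sigma_i$ be the support of $\bigoplus_{i'\ge i}\cH^{i'}(F)$. It is closed, and commutes with derived base change by Nakayama's lemma. Condition (\ref{aisle}) bounds the fiber dimensions of the $\Sigma_i$ from above, so it is open on $T$. By (\ref{dual}), the same holds for $D_p^{\ge0}$.

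By \cite[Theorem 4.2.1]{Lie}, the perfect complexes on $\p^n_B$ without negative self-extensions on fibers form a quasi-separated algebraic stack, locally of finite presentation over $B$. Over the open substack of objects in the heart with Hilbert polynomial $P$, the functor $Q$ is open in the relative scheme $\Hom(E_0,E)$. It is therefore an algebraic space, quasi-separated and locally of finite presentation. It is quasi-compact by Proposition~\ref{bounded-perverse}(i).
\end{proof}

The hearts need not be noetherian, so limits cannot be taken by the usual chain argument. We use two perverse t-structures on the total space instead.

\begin{lem}\label{limits}
Let $R$ be a discrete valuation ring over $B$. Every point of $Q$ over the fraction field of $R$ extends to $R$.
\end{lem}
\begin{proof}
For $y\in Y=\p^n_R$, let $j(y)$ be the dimension of the closure of $y$ in its own fiber. Put $\pi(y)=-p(j(y))$. Let $\pi^+$ equal $\pi$ on the generic fiber and $\pi+1$ on the special fiber.

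Both functions satisfy the hypothesis of Theorem~\ref{DB}. This is clear for specializations within a fiber. If $y$ lies in the generic fiber and $y'$ in the special fiber, the codimension is $j(y)-j(y')+1$, while $0\le\pi(y')-\pi(y)\le j(y)-j(y')$.

The fibers of an object of $D_\pi^{\le0}$ lie in $D_p^{\le0}$. The fibers of an object $F\in D_{\pi^+}^{\ge0}$ lie in $D_p^{\ge0}$. For the special fiber $F_s$, this follows from the exact sequence
\[H^i_{\mathfrak m_y}(F_y)\to H^i_{\mathfrak m_y}(F_{s,y})\to H^{i+1}_{\mathfrak m_y}(F_y).\]

Let $K_\eta\to E_{0,\eta}\to E_\eta$ be the given triangle. Extend $K_\eta$ to an object $K'\in D^b(Y)$. After rescaling by a power of the uniformizer, the first arrow extends to $K'\to E_{0,R}$. Replace $K'$ by $\tr_\pi^{\le0}K'$, let $E'$ be the cone, and put
\[E=\tr_{\pi^+}^{\ge0}E'.\]
Neither truncation changes the generic fiber. Complete $E_{0,R}\to E$ to a triangle $K\to E_{0,R}\to E$. By the octahedral axiom, $K$ is an extension of $\tr_{\pi^+}^{\le-1}E'$ by $K'$. Both lie in $D_\pi^{\le0}$, because $\pi^+-1\le\pi$. As $Y$ is regular, $E$ is perfect. So $E_{0,R}\to E$ is the required point of $Q(R)$.
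\end{proof}

\subsection{The embedding}

We now choose $M$. Let $\alpha_1,\alpha_2$ be $k$-points of $Q$ over the same $k$-point of $B$, and let $v:K_1\to E_2$ be any morphism. Its cone lies in $D_p^{\le0}$. Put
\[K'=(\tr_p^{\le-1}\operatorname{cone}v)[-1]\in D_p^{\le0},\qquad E'=\tr_p^{\ge0}\operatorname{cone}v\in D_p^{\ge0}.\]
By the octahedral axiom, $v$ factors through an object $J$ that fits in triangles
\begin{equation}\label{image}
K'\to K_1\to J,\qquad J\to E_2\to E'.
\end{equation}
They show that $J$ lies in the heart.

The objects $K_1$ and $E_2$ are bounded by Proposition~\ref{bounded-perverse}(i), and hence so are the cones. By part (ii), the objects $K'$, $E'$ and $J$ are bounded as well. Let $\mathscr C$ be the bounded family consisting of the fibers of $E_0$ and of all $K_1$, $E_2$, $K'$, $E'$ and $J(t)$ with $|t|\le n$.

Apply Theorem~\ref{vanishing} to the cohomology sheaves of $F$ and $\D F$, for $F\in\mathscr C$, to obtain $M$. For $F\in\mathscr C$, we then have
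\begin{equation}\label{exact}
F\in D_p^{\le0}\Rightarrow H^{>0}(F\otimes M)=0,\qquad F\in D_p^{\ge0}\Rightarrow H^{<0}(F\otimes M)=0.
\end{equation}
The first implication follows from (\ref{aisle}) and the hypercohomology spectral sequence. The second follows in the same way from (\ref{dual}), since $H^i(F\otimes M)^*=H^{-i}(\D F\otimes M^\vee)$.

\begin{lem}\label{faithful}
If $v:K_1\to E_2$ induces the zero map on $H^0(-\otimes M)$, then $v=0$.
\end{lem}
\begin{proof}
By (\ref{image}) and (\ref{exact}), the induced map factors as
\[H^0(K_1\otimes M)\twoheadrightarrow H^0(J\otimes M)\hookrightarrow H^0(E_2\otimes M).\]
So $H^0(J\otimes M)=0$. For $0\le t<n$, tensor $J\otimes M$ with the exact Koszul complex
\[0\to\oo(t-n)\to\dots\to\oo(t)^{n+1}\to\oo(t+1)\to0.\]
By (\ref{exact}), each term has hypercohomology in degree $0$ only. The sequence of the groups $H^0$ is therefore exact. Inductively, $R\Gamma(J(t)\otimes M)=0$ for $0\le t\le n$. Beilinson's theorem gives $J\otimes M=0$. Hence $J=0$ and $v=0$.
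\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
Let $\alpha\in Q(T)$. By (\ref{exact}), the complexes $Rf_*(E_0\otimes M)$ and $Rf_*(K\otimes M)$ lie in degrees $\le0$. In particular, $R^0f_*(E_0\otimes M)$ commutes with base change. Also, $Rf_*(E\otimes M)$ is a vector bundle in degree $0$. Its rank $N$ depends only on $P$, since the class of $M$ is a combination of the classes $\oo(t)$. So $R^0f_*(\alpha\otimes M)$ is a locally free quotient, and we obtain a morphism
\[g:Q\to\grass\big(R^0f_*(E_0\otimes M),N\big).\]

We show that $g$ is injective on points with values in $k$ or $k[\epsilon]/(\epsilon^2)$, over any $k$-point of $B$. Suppose $g(\alpha_1)=g(\alpha_2)$. Then the composite $u:K_1\to E_0\to E_2$ induces zero on $H^0(-\otimes M)$. It suffices to prove that $u=0$. For then $\alpha_2$ factors through $\alpha_1$, and by symmetry $\alpha_1$ factors through $\alpha_2$. The two factorizations are mutually inverse by Lemma~\ref{space}.

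Over $k$, the vanishing of $u$ is Lemma~\ref{faithful}. Over $k[\epsilon]/(\epsilon^2)$, we thus know that the reduction of $u$ vanishes. By adjunction and the triangle $E_{2,k}\xrightarrow{\epsilon}E_2\to E_{2,k}$, the map $u$ factors as
\[K_1\to K_{1,k}\xrightarrow{\ v\ }E_{2,k}\xrightarrow{\ \epsilon\ }E_2,\]
where $v$ is a morphism on $\p^n_k$. On $H^0(-\otimes M)$, the first arrow is surjective because $H^1(K_{1,k}\otimes M)=0$, and the last is injective because $H^{-1}(E_{2,k}\otimes M)=0$. So $v=0$ by Lemma~\ref{faithful}, and $u=0$.

Hence $g$ is universally injective and unramified, that is, a monomorphism. It is of finite type by Lemma~\ref{space}. Being separated and quasi-finite over a scheme, $Q$ is a scheme. It is proper over $B$ by Lemma~\ref{limits}. So $g$ is a proper monomorphism, and therefore a closed embedding. It pulls the Pl\"ucker line bundle back to $\det Rf_*(E\otimes M)$.
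\end{proof}

\begin{proof}[Proof of Corollary~\ref{pairs-embedding}]
Let $p(j)=0$ for $j\le q$, and $p(j)=1$ for $j>q$. By (\ref{aisle}), the t-structure is the tilt at the sheaves of dimension $\le q$. Its heart consists of the complexes in degrees $-1$ and $0$ such that $\dim\cH^0\le q$ and $\cH^{-1}$ has no nonzero subsheaf of dimension $\le q$.

View $E_0$ as a sheaf on $\p^n_B$. The derived fibers of $E_0[1]$ satisfy (\ref{aisle}). A morphism from such a fiber to an object of the heart has its cone in $D_p^{\le-1}$ exactly when that object is a shifted sheaf $E[1]$ and $\dim\coker(E_0\to E)\le q$. The perfect complexes whose derived fibers are sheaves are the flat families of sheaves. So $\quot^p(E_0[1],-P)$ is the functor of $\mathrm{PT}_q$ pairs of type $P$ on $\p^n_B$. The condition that $E$ be a sheaf on $X$ is closed, and Theorem~\ref{embedding} applies.
\end{proof}

\section{Examples}\label{examples}

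We first locate the wall at which the small $\delta$ range ends. Let $B=\spec k$, let $d\ge1$, and let $r$ be the multiplicity of $P$. Choose $a$ such that $E_0(a)$ is globally generated, and put
\[P_s(t)=\sum_{i=0}^{s-1}\binom{t-a-i+d}{d},\qquad\delta_0=\max_{0\le s<r}\frac{sP-rP_s}{r-s}.\]
Here polynomials are compared by their values at $t\gg0$. Note that $\delta_0\ge0$ and $\deg\delta_0<d$.

\begin{prop}\label{wall}
For $\delta>\delta_0$, a pair of type $P$ is $\delta$-semistable if and only if $E$ is pure and $\dim\coker\alpha<d$. It is then $\delta$-stable.
\end{prop}
\begin{proof}
We claim that a quotient $F$ of $E_0$ with $\dim F\le d$ and $\chi_d(F)=s$ satisfies $P_F\ge P_s$. We may assume $s>0$. Choose coordinates such that $x_0,\dots,x_d$ define a finite projection $\rho$ of the support to $\p^d$. The generic stalk of $\rho_*F(a)$ is a vector space of dimension $s$. Let $\Phi_i$ be the subspace spanned by the products of sections of $F(a)$ with monomials of degree $\le i$ in the $x_j/x_0$. If $\Phi_i=\Phi_{i+1}$, then $\Phi_i$ is stable under all $x_j/x_0$, and so is the whole stalk. Hence $\dim\Phi_i\ge i+1$ for $i<s$. We can therefore choose one section of each $F(a+i)$, $0\le i<s$, so that they are generically independent. They give an injection $\bigoplus_{i<s}\oo(-a-i)\to\rho_*F$, which proves the claim.

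We may assume $\deg\delta<d$, so $\tau=P+\delta$. The inequality $\delta>\delta_0$ says that
\[P-P_s\prec\tau\quad\text{for }0\le s<r.\]
If $C=\coker\alpha$ has dimension $d$ and multiplicity $r-s$, the claim for $\im\alpha$ gives $P_C\le P-P_s$. So $C\prec\tau$, and the pair is not semistable.

Conversely, let $E$ be pure with $\dim C<d$, and let $0\ne F\subset E$ have multiplicity $r-s$. The claim for the image of $E_0$ in $E/F$ gives $P_F\le P-P_s$. So $F\prec\tau$, and the pair is stable.
\end{proof}

The bound is attained for all $d\ge1$ and $r\ge2$. Take $X=\p^{d+1}$, $E_0=\oo_X$ and $a=0$. Let $Y$ be a hypersurface of degree $r-1$, so that $P_{\oo_Y}=P_{r-1}$ and $\rho_*\oo_Y=\bigoplus_{i<r-1}\oo(-i)$. Let $G=\mathcal I_Z(b)$ be a twisted ideal sheaf on a hyperplane, where $b\ge1$ and $Z$ has codimension at least $2$ in it. For $P=P_{r-1}+P_G$, we have $P+\delta_0=rP_G$. The pair
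\[(1,0):\oo_X\to\oo_Y\oplus G\]
is then $\delta_0$-semistable, and its cokernel has dimension $d$. For instance, if $P=rt+\chi$ with $\chi\gg0$, the largest critical value is exactly
\[(r-1)\chi+\tfrac12r(r-1)(r-4).\]

Walls also occur in each lower degree. Let $\Lambda,\Lambda'\subset\p^n$ be linear subspaces of dimensions $d>q$, and $G=\oo_{\Lambda'}(b)$. The pair $(1,0):\oo\to\oo_\Lambda\oplus G$ is $\tau$-semistable exactly when $\tau\asymp P_G$. This wall lies between $\mathrm{PT}_{q-1}$ pairs and $\mathrm{PT}_q$ pairs.

The two ranges in Theorem~\ref{vanishing} cannot be improved. Let $\Lambda$ be a linear subspace of dimension $j$, and consider the sheaves $F=\oo_\Lambda(t)$ for $-j-1\le t\le0$. Suppose that $H^{>u}(F\otimes M)=0$ and $H^{>v}(F\otimes M^\vee)=0$ for all of them, with $u+v<j$. By Serre duality, $M|_\Lambda(t)$ has no cohomology for $-j\le t\le0$. This forces $M=0$.

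Finally, Theorem~\ref{embedding} does not extend to all the t-structures of Theorem~\ref{DB}. Fix a closed point $x\in\p^1_k$, and let $\pi$ be $0$ at $x$ and $-1$ elsewhere. The quotients of $\oo[1]$ with Hilbert polynomial $-1$ are the objects $\oo_y[1]$ with $y\ne x$. They are parametrized by the affine line.

\end{document}
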